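\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\LF}{\mathcal L_{\F}}
\newcommand{\mem}{\mathrm{mem}}
\newcommand{\chr}{\mathrm{chr}}
\newcommand{\Cyc}{\mathit{Cyc}}

\title{On the largest gap between good-for-games and deterministic Rabin automata for Muller languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casares, Colcombet and Lehtinen identified the memory needed in Muller games with the size of good-for-games Rabin automata. They also gave Muller languages over $n$ letters for which this size is $\lfloor n/2\rfloor$, whereas deterministic Rabin automata need $1.116^n$ states. We determine how large this gap can be. For Muller languages over $n$ letters, determinising a good-for-games Rabin automaton with $k$ states costs at most $(1+\lfloor\log_2k\rfloor)^n$ states, and for every fixed $k$ this is optimal up to a polynomial factor. In particular, two states can replace $\Omega(2^n/n^{3/2})$. For arbitrary $n$ and $k$, we find the worst-case cost up to a factor $2^{O(n)}$. Finally, the largest ratio between the two sizes is $((1+o(1))\,n/(e\ln n))^n$. The same statements describe the gap between chromatic and unconstrained memory in Muller games.
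\end{abstract}

\section{Introduction}

\textbf{Games and memory.}
In a game of infinite duration, two players build a path in an edge-coloured graph, and the sequence of colours decides who wins. Winning may require remembering something about the past. An unconstrained memory is a finite machine that observes the edges taken. A \emph{chromatic} memory observes only their colours, which allows it to be designed without knowing the graph. Kopczy\'nski~\cite{Kop08} asked whether this restriction ever costs additional states.

\medskip\noindent\textbf{Muller conditions and Rabin automata.}
Under a Muller condition, the winner is decided by the set of colours that recur forever. For these conditions, both kinds of memory are sizes of automata. Casares~\cite{Cas22} proved that the chromatic memory is the least size of a deterministic Rabin automaton for the condition. Casares, Colcombet and Lehtinen~\cite{CCL22} proved that the unconstrained memory is the least size of a \emph{good-for-games} (GFG) Rabin automaton, that is, one whose non-determinism can be resolved while the input is being read. Kopczy\'nski's question thus becomes a question about the cost of determinisation.

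\medskip\noindent\textbf{The gap.}
Two separations are known for conditions over $n$ colours. In~\cite{Cas22}, the memory is $2$ and the chromatic memory is $n$. In the succinctness theorem of~\cite[Section~4]{CCL22}, the memory is $\lfloor n/2\rfloor$ and the chromatic memory is at least $1.116^n$, for infinitely many $n$. The classical upper bound is $n!$. These results do not say whether constant memory is compatible with exponential chromatic memory, or whether the gap can be more than exponential. Both are instances of the following problem.

\begin{quote}
Question: What is the largest chromatic memory $g(n,k)$ of a Muller condition over $n$ colours whose unconstrained memory is at most $k$?
\end{quote}

\paragraph*{Contributions.}
Throughout, $\log$ is the logarithm in base $2$.
\begin{enumerate}
\item We prove that, for all $n,k\ge1$ and $r=\lfloor\log k\rfloor$,
\[
\frac{(r+1)^n}{(en^2)^r}\;\le\;g(n,k)\;\le\;(r+1)^n
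\]
(Theorem~\ref{thm:main}). For fixed $k$, the two sides are within a polynomial factor. Memory $2$ already allows chromatic memory $\Omega(2^n/n^{3/2})$. Memory $\lfloor n/2\rfloor$, as in~\cite{CCL22}, allows $\lfloor\log n\rfloor^{n}/n^{O(\log n)}$.

\item We compute exactly the chromatic memory of every condition that depends only on the number of recurring colours (Theorem~\ref{thm:card}). The example of~\cite{CCL22} is such a condition. Its chromatic memory is $\binom n{\lfloor n/2\rfloor-1}=\Theta(2^n/\sqrt n)$.

\item We determine $g(n,k)^{1/n}$ up to an absolute constant factor, for all $n,k\ge2$ (Theorem~\ref{thm:range}). There are four regimes, and the second is a plateau:
\[
\begin{array}{c|cccc}
\log k & [1,\,n/\log n] & [n/\log n,\,n] & [n,\,n\log n] & [n\log n,\,\infty)\\ \hline
g(n,k)^{1/n} & \Theta(\log k) & \Theta(n/\log n) & \Theta(\log k/\log n) & \Theta(n)
\end{array}
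\]

\item We show that the ratio of chromatic memory to memory never exceeds the Bell number $B_{n+1}$, and that this is optimal up to a factor $2^{o(n)}$ (Theorem~\ref{thm:ratio}).
\end{enumerate}

\noindent\textbf{Related work.}
Dziembowski, Jurdzi\'nski and Walukiewicz~\cite{DJW97} computed the memory of a Muller condition from its Zielonka tree~\cite{Zie98}. They also gave factorial lower bounds, but these apply to the unconstrained memory and so yield no gap. The GFG construction of~\cite{CCL22} was extended to arbitrary Muller automata in~\cite{CCFL24}, and both kinds of memory are computable for all $\omega$-regular conditions~\cite{CO25}. Kozachinskiy obtained an infinite gap for a condition that is not $\omega$-regular~\cite{Koz22b}, and compared the two memories in terms of the size of a given game~\cite{Koz22a}. To our knowledge, the separations of~\cite{Cas22,CCL22} were still the best ones for Muller conditions.

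Our proofs use the description of Rabin automata by their cycles~\cite{CCF21}. The lower bounds of~\cite{Cas22,CCL22} attach a strongly connected component to each set of letters, and then bound a chromatic number. We keep these components, but nest them along a whole chain of sets. Our hard conditions are built from the codes of Graham and Sloane~\cite{GS80}. Our determinisation can be viewed as a coarse latest appearance record~\cite{GH82}. Its logarithmic number of layers comes from a doubling argument of the kind that bounds Strahler numbers (see~\cite{DJT20} for their use in games).

\medskip\noindent\textbf{Structure of this document.}
Section~\ref{sec:def} fixes the terminology and collects three basic lemmas. Section~\ref{sec:main} proves the bounds of the first contribution. Section~\ref{sec:card} treats cardinality conditions, and Section~\ref{sec:range} deals with large memories. Section~\ref{sec:concl} lists what remains open.

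\section{Definitions}\label{sec:def}

\textbf{Notations.}
We write $X+a$ for $X\cup\{a\}$ and $X-a$ for $X\setminus\{a\}$. We let $M(N,r)$ be the multinomial coefficient $N!/(u_0!\cdots u_r!)$, where $u_0+\dots+u_r=N$ and the $u_i$ differ by at most one. It is the largest of the $\binom{N+r}r$ multinomial coefficients with $r+1$ parts. These sum to $(r+1)^N$, so
\begin{equation}\label{eq:multi}
(r+1)^N\Big/\binom{N+r}{r}\;\le\;M(N,r)\;\le\;(r+1)^N.
\end{equation}

\subsection{Games and their memory}

A \emph{Muller condition} over a finite alphabet $\Gamma$ is a family $\F$ of non-empty subsets of $\Gamma$. A non-empty set is \emph{accepting} if it is in $\F$, and \emph{rejecting} otherwise. The language $\LF$ consists of the infinite words whose set of infinitely repeated letters is accepting. The restriction of $\F$ to the subsets of $X$ is written $\F|_X$.

We use the games of~\cite{CCL22}. They are played in turns on a finite graph whose edges carry a colour from $\Gamma$ or no colour, every cycle having a coloured edge. The existential player wins the plays whose colours form a word of $\LF$. A \emph{memory structure} has finitely many states, is updated after each edge, and selects her moves from its state and the current position. It is \emph{chromatic} if updates depend only on colours and uncoloured edges leave it unchanged. We denote by $\mem(\F)$ the least number of memory states that suffices in all the games she wins, and by $\chr(\F)$ its chromatic counterpart. Thus
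\[
g(n,k)=\max\{\chr(\F):\ |\Gamma|=n,\ \mem(\F)\le k\}.
\]

\subsection{Automata and good-for-gameness}

Acceptance is defined on transitions, and the \emph{size} of an automaton is its number of states. A \emph{Rabin automaton} comes with a list of pairs $(G,R)$ of sets of transitions. A run is accepting if, for one of these pairs, it meets $G$ infinitely often and $R$ finitely often. The automaton is \emph{good-for-games}~\cite{HP06} if some rule, choosing each transition from the letters read so far, produces an accepting run on every word of its language.

A \emph{skeleton} is a complete deterministic automaton without an acceptance condition. We always discard its unreachable states. For a state $q$, we let $\Cyc(q)$ be the family of all sets $A\subseteq\Gamma$ such that some non-empty closed path at $q$ reads exactly the letters of $A$. Closed paths can be concatenated, so $\Cyc(q)$ is closed under union.

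\subsection{The Zielonka tree of a Muller condition}

The \emph{children} of a non-empty set $X\subseteq\Gamma$ are its maximal rejecting subsets if $X$ is accepting, and its maximal accepting subsets if $X$ is rejecting. Unfolding this relation from $X$ gives the \emph{Zielonka tree} of $\F|_X$. We write $\ell(X)$ for its number of leaves. We set $m(X)=1$ if $X$ is empty or has no children. Otherwise, with $Y$ ranging over the children of $X$,
\[
m(X)=\sum_Y m(Y)\quad\text{if $X$ is accepting},\qquad
m(X)=\max_Y m(Y)\quad\text{if $X$ is rejecting}.
\]

\begin{proposition}\label{prop:known}
Let $\F$ be a Muller condition over $\Gamma$.
\begin{enumerate}
\item \cite{DJW97} $\mem(\F)=m(\Gamma)$.
\item \cite{CCL22} $\mem(\F)$ is the least size of a GFG Rabin automaton recognising $\LF$.
\item \cite{Cas22} $\chr(\F)$ is the least size of a deterministic Rabin automaton recognising $\LF$.
\item \cite{CCF21} $\LF$ is recognised by a deterministic parity automaton with $\ell(\Gamma)$ states. Since parity conditions are Rabin conditions, $\chr(\F)\le\ell(\Gamma)$.
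\end{enumerate}
\end{proposition}

\subsection{Conflicts}

A \emph{conflict} is a pair of rejecting sets whose union is accepting.

\begin{example}\label{ex:two}
Let $\F$ consist of the two-element subsets of $\Gamma$, with $|\Gamma|=n\ge2$. The conflicts are the pairs of distinct singletons, and $m(\Gamma)=2$. This is the condition of~\cite{Cas22}, for which $\chr(\F)=n$.
\end{example}

\begin{lemma}\label{lem:m}
If $A\subseteq X$, then $m(A)\le m(X)$. If $A,B$ is a conflict, then $m(A\cup B)\ge m(A)+m(B)$.
\end{lemma}
\begin{proof}
For $A\neq\emptyset$, a game for $\F|_A$ is also a game for $\F|_X$, with the same winning strategies. So the first claim follows from Proposition~\ref{prop:known}(1). In a conflict, each of $A$ and $B$ lies in a child of the accepting set $A\cup B$. These two children differ, because children are proper subsets. The second claim now follows from the first.
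\end{proof}

The next criterion comes from~\cite{CCF21}. We include a proof for completeness.

\begin{lemma}[\cite{CCF21}]\label{lem:crit}
A skeleton can be given a Rabin condition with which it recognises $\LF$ if and only if no family $\Cyc(q)$ contains a conflict.
\end{lemma}
\begin{proof}
Suppose that a Rabin condition is given and that $\Cyc(q)$ contains a conflict, read by closed paths $u$ and $v$. Let $w$ lead to $q$. The word $w(uv)^\omega$ is accepted by some pair $(G,R)$. Both $u$ and $v$ avoid $R$, and one of them meets $G$. Hence $wu^\omega$ or $wv^\omega$ is accepted, which is impossible.

Conversely, assume that no $\Cyc(q)$ contains a conflict. Call \emph{cycle} the set of transitions of a non-empty closed path, and call it accepting or rejecting according to its set of letters. Two rejecting cycles with a common state have a rejecting union. Therefore each accepting cycle $\gamma$ has a transition $e_\gamma$ that lies in no rejecting cycle contained in $\gamma$. Indeed, otherwise we could walk around $\gamma$, merge such cycles one by one, and find that $\gamma$ is rejecting. For each accepting cycle $\gamma$, take the pair with $G=\{e_\gamma\}$ and with $R$ the complement of $\gamma$. A cycle that satisfies this pair is accepting, by the choice of $e_\gamma$, and $\gamma$ itself satisfies it.
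\end{proof}

Our lower bounds all rest on the following observation. A \emph{prefix} of an enumeration $x_1,\dots,x_n$ of $\Gamma$ is a set $X_i=\{x_1,\dots,x_i\}$ with $1\le i\le n$.

\begin{lemma}\label{lem:chain}
For every skeleton and every enumeration of $\Gamma$, there is a state $q$ such that $\Cyc(q)$ contains all prefixes of the enumeration.
\end{lemma}
\begin{proof}
Let $P_{n+1}$ be the set of all states. For $i=n,\dots,1$, let $P_i$ be a minimal non-empty subset of $P_{i+1}$ that is closed under reading letters of $X_i$. It exists because $P_{i+1}$ is itself closed under these letters. By minimality, each state of $P_i$ reaches every state of $P_i$ by a word over $X_i$. So, for $q\in P_i$ and $a\in X_i$, some closed path at $q$ starts with $a$ and only reads letters of $X_i$. Concatenating these paths gives $X_i\in\Cyc(q)$. Any $q\in P_1$ is as required.
\end{proof}

\section{Doubling the memory adds one to the base of the exponential}\label{sec:main}

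This section establishes our main result.

\begin{theorem}\label{thm:main}
Let $n,k\ge1$ and $r=\lfloor\log k\rfloor$.
\begin{itemize}
\item Every GFG Rabin automaton of size $k$ that recognises a Muller language over $n$ letters is equivalent to a deterministic Rabin automaton of size at most $(r+1)^n$.
\item Some Muller language over $n$ letters has a GFG Rabin automaton of size at most $k$, while all its deterministic Rabin automata have size at least $(r+1)^n/(en^2)^r$.
\end{itemize}
\end{theorem}

By Proposition~\ref{prop:known}, the two items are an upper and a lower bound on $g(n,k)$. We prove the first in Section~\ref{sec:upper} and the second in Section~\ref{sec:lower}.

\subsection{A determinisation with logarithmically many layers}\label{sec:upper}

\begin{proposition}\label{prop:upper}
If $|\Gamma|=n$ and $\mem(\F)<2^{r+1}$, then $\chr(\F)\le(r+1)^n$.
\end{proposition}

Define the \emph{rank} of $X\subseteq\Gamma$ as $\rho(X)=\lfloor\log m(X)\rfloor$. By Lemma~\ref{lem:m}, the rank is monotone and takes values in $\{0,\dots,r\}$. Moreover,
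\begin{equation}\label{eq:star}\tag{$\star$}
\text{if $A,B$ is a conflict and $\rho(A)=\rho(B)$, then $\rho(A\cup B)>\rho(A)$.}
\end{equation}
Our skeleton keeps one set for each $i<r$. This set collects the letters that are read, and is emptied when its rank would exceed $i$.

\subsubsection{The construction}

\textbf{States.}
A state is a chain $C_0\subseteq\dots\subseteq C_{r-1}\subseteq\Gamma$ with $\rho(C_i)\le i$ for all $i$. Initially all the $C_i$ are empty. We put $C_{-1}=\emptyset$ and $C_r=\Gamma$. A chain is specified by giving, for each letter, the least $i\le r$ such that $C_i$ contains it. So there are at most $(r+1)^n$ states.

\medskip\noindent\textbf{Transitions.}
Suppose that the letter $x$ is read. The \emph{index} of the transition is the largest $j\in\{0,\dots,r-1\}$ with $\rho(C_j+x)>j$, or $-1$ if there is none. The components $C_i$ with $i\le j$ are emptied, and those with $i>j$ become $C_i+x$. The result is again a state, by the maximality of $j$.

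\subsubsection{Proof of correctness}

\begin{lemma}\label{lem:sandwich}
If $q=(C_0,\dots,C_{r-1})$ and $A\in\Cyc(q)$, then $C_{\rho(A)-1}\subseteq A\subseteq C_{\rho(A)}$.
\end{lemma}
\begin{proof}
Take a closed path at $q$ with set of letters $A$, and let $j$ be the largest index of its transitions. If $j+1<r$, then component $j+1$ is never emptied on this path, so it ends as $C_{j+1}\cup A$. As the path is closed, $A\subseteq C_{j+1}$. This inclusion is trivial if $j+1=r$. In both cases $\rho(A)\le j+1$, and we are done if $j=-1$.

If $j\ge0$, then component $j$ is emptied somewhere on the path, and afterwards receives only letters of $A$. It ends as $C_j$, so $C_j\subseteq A$. Since it also starts as $C_j$, it is a subset of $A$ all along the path. A transition of index $j$ therefore exhibits a subset of $A$ of rank greater than $j$. Hence $\rho(A)=j+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
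Let $A,B\in\Cyc(q)$ be rejecting, with $\rho(A)\le\rho(B)$. If $\rho(A)<\rho(B)$, then $A\subseteq C_{\rho(A)}\subseteq C_{\rho(B)-1}\subseteq B$, so $A\cup B=B$ is rejecting. If both ranks equal $i$, then $A\cup B\subseteq C_i$ has rank at most $i$, so $A,B$ is not a conflict by~\eqref{eq:star}. We conclude with Lemma~\ref{lem:crit} and Proposition~\ref{prop:known}(3).
\end{proof}

\subsection{A matching family of Muller conditions}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Let $r\ge1$ and $N\ge r+1$. There is a Muller condition $\F$ over $N+r$ letters with $\mem(\F)\le2^r$ and $\chr(\F)\ge M(N,r)/N^r$.
\end{proposition}

We use $r$ levels of conflicts. They must be numerous enough to force a deterministic automaton to remember one set per level. At the same time, an accepting set must have at most two children. A code ensures this within one level, and a marker letter allows a single child to cover all the lower levels.

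\subsubsection{The construction}

\textbf{Alphabet.}
Let $\Sigma=\{1,\dots,N\}$ and $\Gamma=\Sigma\cup\{c_1,\dots,c_r\}$. The \emph{level} of a set $Z\subseteq\Gamma$ is the largest $j$ with $c_j\in Z$, or $0$ if $Z\subseteq\Sigma$. Its \emph{main part} is $Z\cap\Sigma$.

\medskip\noindent\textbf{Codes.}
Choose $0<s_1<\dots<s_r<N$ cutting $N$ into $r+1$ parts that differ by at most one. There are $M(N,r)$ chains $S_1\subset\dots\subset S_r\subset\Sigma$ with $|S_j|=s_j$. For residues $h_1,\dots,h_r$ modulo $N$, consider the Graham--Sloane codes~\cite{GS80}
\[
\K_j=\Big\{S\subseteq\Sigma:\ |S|=s_j\ \text{ and }\ \sum_{x\in S}x\equiv h_j \pmod N\Big\}.
\]
A set $X\subseteq\Sigma$ of size $s_j+1$ contains at most one member of $\K_j$, because $X-a\in\K_j$ determines $a$ modulo $N$. Call a chain \emph{coded} if $S_j\in\K_j$ for all $j$. By the pigeonhole principle, we can fix the residues so that at least $M(N,r)/N^r$ chains are coded.

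\medskip\noindent\textbf{The condition.}
Non-empty sets of level $0$ are rejecting. A set $Z$ of level $j\ge1$ is accepting if and only if
\[
|Z\cap\Sigma|\le s_j+1\qquad\text{and}\qquad Z\cap\Sigma\notin\K_j .
\]
Since $s_j+1\ge s_i+2$ for $1\le i<j$, we have:
\begin{equation}\label{eq:rej}
\text{a set of level less than $j$ whose main part has size $s_j+1$ is rejecting.}
\end{equation}

\subsubsection{Proof of correctness}

\begin{lemma}\label{lem:smallmem}
Every set $Z$ of level $j$ satisfies $m(Z)\le2^j$. In particular, $\mem(\F)\le2^r$.
\end{lemma}
\begin{proof}
We use induction on $j$. A set of level $0$ has no children. Let $j\ge1$, so that $m\le2^{j-1}$ on all sets of smaller level. Write $X=Z\cap\Sigma$. There are four cases.
\begin{enumerate}
\item[(a)] \emph{$|X|\le s_j+1$ and $X$ contains no member of $\K_j$.} All subsets of $Z$ containing $c_j$ are accepting. If $Z-c_j$ is rejecting, it is the only child of $Z$. Otherwise, $Z$ and $Z-c_j$ have the same children. In both cases $m(Z)=m(Z-c_j)\le2^{j-1}$.

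\item[(b)] \emph{$X\in\K_j$.} The set $Z$ is rejecting, and each child has smaller level or falls under~(a). So $m(Z)\le2^{j-1}$.

\item[(c)] \emph{$|X|=s_j+1$ and $X$ contains some $S\in\K_j$.} The set $Z$ is accepting, and $S$ is unique. The set $Z-c_j$ is rejecting by~\eqref{eq:rej}, and $S\cup(Z\setminus\Sigma)$ is rejecting by definition. A rejecting subset of $Z$ either misses $c_j$ or has main part $S$. So these two sets are the children of $Z$. By induction and~(b), $m(Z)\le2^{j-1}+2^{j-1}$.

\item[(d)] \emph{$|X|\ge s_j+2$.} The set $Z$ is rejecting, and each child has smaller level or falls under~(a) or~(c). So $m(Z)\le2^j$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:bigdet}
A deterministic Rabin automaton recognising $\LF$ has at least as many states as there are coded chains.
\end{lemma}
\begin{proof}
For a coded chain $\mathbf S=(S_1,\dots,S_r)$, enumerate $\Gamma$ in the order
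\[
S_1,\quad c_1,\quad S_2\setminus S_1,\quad c_2,\quad\dots,\quad S_r\setminus S_{r-1},\quad c_r,\quad\Sigma\setminus S_r,
\]
each block being listed arbitrarily. Let $q_{\mathbf S}$ be a state given by Lemma~\ref{lem:chain}. We show that these states are distinct.

Suppose that $q_{\mathbf S}=q_{\mathbf T}=q$ with $\mathbf S\ne\mathbf T$, and let $j$ be least with $S_j\ne T_j$. Put $P=S_j\cup\{c_1,\dots,c_{j-1}\}$. Both $P$ and $P+c_j$ are prefixes for $\mathbf S$, so they belong to $\Cyc(q)$.

Let $b$ be the first letter outside $P$ in the enumeration for $\mathbf T$. As $|T_j|=|S_j|$ and $T_j\ne S_j$, it comes before $c_j$, so $b\in T_j\setminus S_j$. The prefix that ends with $b$ is in $\Cyc(q)$ and is contained in $P+b$. Taking its union with $P$ gives $P+b\in\Cyc(q)$.

Now $P+b$ is rejecting by~\eqref{eq:rej}, and $P+c_j$ is rejecting because $S_j\in\K_j$. Their union has level $j$ and a main part of size $s_j+1$, so it is accepting. Thus $\Cyc(q)$ contains a conflict, contradicting Lemma~\ref{lem:crit}.
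\end{proof}

Lemmas~\ref{lem:smallmem} and~\ref{lem:bigdet} prove Proposition~\ref{prop:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first item follows from Propositions~\ref{prop:known} and~\ref{prop:upper}. The second is trivial for $r=0$. If $n\le2r$, Bernoulli's inequality gives $(r+1)^n\le(1+n/2)^{2r}\le(en^2)^r$, and the claim is again trivial. Otherwise, we apply Proposition~\ref{prop:lower} with $N=n-r$. By~\eqref{eq:multi},
\[
g(n,k)\ \ge\ \frac{(r+1)^{n-r}}{\binom nr\,n^r}\ \ge\ \frac{(r+1)^n}{n^{2r}}\cdot\frac{r!}{(r+1)^r}\ \ge\ \frac{(r+1)^n}{(en^2)^r}.
\]
The last step uses $(r+1)^r/r!=\prod_{i=1}^r(1+1/i)^i\le e^r$.
\end{proof}

For two states, the bounds can be brought within a factor $O(n)$ of each other.

\begin{corollary}\label{cor:two}
For all $n\ge3$,
\[
\frac1{n-1}\binom{n-1}{\lfloor(n-1)/2\rfloor}\ \le\ g(n,2)\ \le\ \binom n{\lfloor n/2\rfloor}.
\]
\end{corollary}
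\begin{proof}
The lower bound is Proposition~\ref{prop:lower} with $r=1$. For the upper bound, let $\mem(\F)\le2$. By Lemma~\ref{lem:m}, every conflict $A,B$ has $m(A)=m(B)=1$ and $m(A\cup B)=2$. Take as states the maximal sets $C$ with $m(C)=1$, in a cyclic order. By Sperner's theorem there are at most $\binom n{\lfloor n/2\rfloor}$ of them. State $C$ loops on the letters of $C$, and moves to its successor on the other letters.

A closed path that makes a move of the second kind makes one from every state. Its set of letters is then contained in no state, and so has $m=2$. Hence two members of $\Cyc(C)$ with $m=1$ are subsets of $C$, and their union has $m=1$. They do not form a conflict, and Lemma~\ref{lem:crit} applies.
\end{proof}

\section{The chromatic memory of a cardinality condition is a multinomial coefficient}\label{sec:card}

Let $|\Gamma|=n$. For $I\subseteq\{1,\dots,n\}$, let $\F_I=\{C\subseteq\Gamma:|C|\in I\}$. A \emph{threshold} of $I$ is an integer $s$ with $1\le s<n$, $s\notin I$ and $s+1\in I$.

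\begin{theorem}\label{thm:card}
Let $s_1<\dots<s_r$ be the thresholds of $I$, and put $s_0=0$ and $s_{r+1}=n$. Then
\[
\chr(\F_I)=\frac{n!}{\prod_{j=0}^{r}(s_{j+1}-s_j)!}.
\]
\end{theorem}

The right-hand side counts the \emph{flags}, that is, the chains $\emptyset=S_0\subset S_1\subset\dots\subset S_{r+1}=\Gamma$ with $|S_j|=s_j$. We prove the two inequalities separately.

\begin{lemma}
A deterministic Rabin automaton for $\F_I$ has at least as many states as there are flags.
\end{lemma}
\begin{proof}
For each flag $\mathbf S$, fix an enumeration of $\Gamma$ having $S_1,\dots,S_r$ among its prefixes. Let $q_{\mathbf S}$ be given by Lemma~\ref{lem:chain}. Suppose that $q_{\mathbf S}=q_{\mathbf T}=q$ and $S_j\ne T_j$. Let $b$ be the first letter outside $S_j$ in the enumeration for $\mathbf T$, and let $U$ be the prefix that ends with $b$. Then $b\in T_j$, so $|U|\le s_j$. Also $U\subseteq S_j+b$.

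Consider $U$ followed by its unions with the first $s_j$ prefixes for $\mathbf S$. All these sets belong to $\Cyc(q)$. Their size grows by at most one at each step, and the last one is $S_j+b$. So one of them, say $A$, has size $s_j$. The sets $A$ and $S_j$ are rejecting, while $A\cup S_j=S_j+b$ is accepting. This contradicts Lemma~\ref{lem:crit}.
\end{proof}

\begin{lemma}
There is a deterministic Rabin automaton for $\F_I$ whose states are flags.
\end{lemma}
\begin{proof}
For each $1\le j\le r$ and each set of size $s_{j+1}$, fix a cyclic order on its subsets of size $s_j$. Start from any flag. When $x$ is read in the flag $\mathbf S$, the \emph{index} of the transition is the $j$ such that $x\in S_{j+1}\setminus S_j$. If $j=0$, the flag is unchanged. Otherwise $S_j$ is replaced by its successor among the subsets of $S_{j+1}$. The sets above it are kept, and those below it are reset in any fixed way that yields a flag.

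Consider a closed path at $\mathbf S$, with set of letters $A$ and largest index $j$. The set $S_{j+1}$ is constant along it, and $A\subseteq S_{j+1}$. If $j\ge1$, then component $j$ goes through its entire cyclic order. It leaves each $s_j$-subset of $S_{j+1}$ on a letter of $A$ outside that subset, so $|A|>s_j$. This inequality is trivial for $j=0$. Hence $s_j<|A|\le s_{j+1}$.

Now let $A,B\in\Cyc(\mathbf S)$ be rejecting, with $|B|\le|A|$ and $s_j<|A|\le s_{j+1}$. By the previous paragraph, both are subsets of $S_{j+1}$. If $A\cup B$ were accepting, there would be a threshold $s$ with $s_j<|A|\le s<|A\cup B|\le s_{j+1}$, and there is none. We conclude with Lemma~\ref{lem:crit}.
\end{proof}

This proves Theorem~\ref{thm:card}. For $I=\{2\}$ we recover the value $n$ of Example~\ref{ex:two}. The conditions of~\cite{CCL22} correspond to $I=\{\lfloor n/2\rfloor\}$.

\begin{corollary}
For every $n\ge4$, a minimal deterministic Rabin automaton for the condition $\{C\subseteq\Gamma:|C|=\lfloor n/2\rfloor\}$ has exactly $\binom n{\lfloor n/2\rfloor-1}$ states.
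\end{corollary}

Evenly spaced thresholds give the examples needed in the next section.

\begin{corollary}\label{cor:dense}
If $2(r+1)\le n$, there is a Muller condition over $n$ letters with $\mem(\F)\le n^r$ and $\chr(\F)=M(n,r)$.
\end{corollary}
\begin{proof}
Let $s_1<\dots<s_r$ cut $n$ into $r+1$ parts that differ by at most one, and let $I=\{s_1+1,\dots,s_r+1\}$. Each part is at least $2$, so the thresholds are the $s_j$, and $\chr(\F_I)=M(n,r)$. An accepting set of size $s_j+1$ has $s_j+1$ children. Therefore $m(\Gamma)=\prod_{j=1}^r(s_j+1)\le n^r$.
\end{proof}

\section{For large memories, the gap is governed by the size of the Zielonka tree}\label{sec:range}

The bounds of Theorem~\ref{thm:main} are within a factor $2^{O(n)}$ of each other as long as $\log k\le n/\log n$. Far beyond this point, the upper bound stops being optimal, and the answer changes form.

\begin{theorem}\label{thm:range}
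Uniformly for all $n,k\ge2$,
\[
g(n,k)^{1/n}=\Theta\Big(\min\Big\{\log k,\ \frac{n+\log k}{\log n},\ n\Big\}\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:ratio}
Every Muller condition over $n$ letters satisfies $\chr(\F)\le B_{n+1}\cdot\mem(\F)$, where $B_i$ is the $i$-th Bell number. The maximum of $\chr(\F)/\mem(\F)$ over these conditions is
\[
\Big((1+o(1))\,\frac n{e\ln n}\Big)^{n}.
\]
\end{theorem}

For both theorems we count the leaves of the Zielonka tree. The point is that an accepting set contributes only as many children as the memory allows, out of at least $|X|$ subsets of any given intermediate size.

\subsection{Counting the leaves of the Zielonka tree}

A \emph{branch} from $X$ is a sequence $\beta=(Z_0,\dots,Z_h)$ in which $Z_0=X$, each $Z_{i+1}$ is a child of $Z_i$, and $Z_h$ has no children. There are $\ell(X)$ branches from $X$. We put
\[
w(\beta)=\prod_{i<h}\binom{|Z_i|}{|Z_{i+1}|}^{-1},
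\qquad
p(\beta)=\prod_{i<h,\ Z_i\in\F}|Z_i|.
\]

\begin{lemma}\label{lem:weights}
Summing over the branches from $X$, we have $\sum_\beta w(\beta)\le1$ and $\sum_\beta w(\beta)p(\beta)\le m(X)$.
\end{lemma}
\begin{proof}
We use induction on $|X|$, the claim being clear if $X$ has no children. The children $Y$ of $X$ form an antichain, so the LYM inequality~\cite{Lub66} gives $\sum_Y\binom{|X|}{|Y|}^{-1}\le1$. This yields the first inequality. It also yields the second when $X$ is rejecting, since then $m(X)=\max_Y m(Y)$. When $X$ is accepting, we use $0<|Y|<|X|$, which gives $\binom{|X|}{|Y|}\ge|X|$. Then
\[
\sum_\beta w(\beta)p(\beta)\le\sum_Y|X|\binom{|X|}{|Y|}^{-1}m(Y)\le\sum_Ym(Y)=m(X).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:leaves}
Let $|\Gamma|=n\ge2$, $\mem(\F)\le k$ and $T=\lceil2(n+\ln k)/\ln n\rceil$. Then $\ell(\Gamma)\le n!$ and $\ell(\Gamma)\le2(2T+2)^n$.
\end{proposition}
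\begin{proof}
For a branch $\beta=(Z_0,\dots,Z_h)$ from $\Gamma$, the number $1/w(\beta)$ is a multinomial coefficient with $h+1$ parts summing to $n$. It is at most $n!$, so Lemma~\ref{lem:weights} gives the classical bound $\ell(\Gamma)\le n!$.

Let $t(\beta)$ be the number of accepting sets among $Z_0,\dots,Z_{h-1}$. Accepting and rejecting sets alternate, so $h\le2t(\beta)+1$. Their sizes are distinct, so
\begin{equation}\label{eq:branch}
1\le w(\beta)\,(2t(\beta)+2)^n\qquad\text{and}\qquad p(\beta)\ge t(\beta)!\,.
\end{equation}
Since $\ln n\le2\sqrt n/e$, we have $T\ge e\sqrt n$, and hence $T!\ge(T/e)^T\ge n^{T/2}\ge e^nk$. Let $a_t=(2t+2)^n/t!$. For $t\ge T$ we have $(t+1)\ln(t+1)\ge\ln T!\ge n$, so
\[
a_{t+1}/a_t\le e^{n/(t+1)}/(t+1)\le1.
\]
Thus $a_t\le a_T\le(2T+2)^n/k$ for all $t\ge T$. By~\eqref{eq:branch} and Lemma~\ref{lem:weights},
\[
\ell(\Gamma)\ \le\ (2T+2)^n\sum_{t(\beta)\le T}w(\beta)\ +\ a_T\sum_{t(\beta)>T}w(\beta)p(\beta)\ \le\ 2(2T+2)^n.\qedhere
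\]
\end{proof}

\begin{lemma}\label{lem:bell}
If $X$ is accepting, then $\ell(X)\le B_{|X|}\,m(X)$. If $X$ is rejecting, then $\ell(X)\le B_{|X|+1}\,m(X)$.
\end{lemma}
\begin{proof}
We use induction on $|X|$, and may assume that $X$ has children $Y$. If $X$ is accepting, then $\ell(X)\le\sum_YB_{|Y|+1}\,m(Y)\le B_{|X|}\,m(X)$. If $X$ is rejecting, then
\[
\ell(X)\le\sum_YB_{|Y|}\,m(Y)\le m(X)\sum_{i=0}^{|X|}\binom{|X|}iB_i=B_{|X|+1}\,m(X),
\]
by the usual recurrence for Bell numbers.
\end{proof}

\subsection{Matching the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Write $K=\log k\ge1$. Theorem~\ref{thm:main} gives $g(n,k)^{1/n}\le2K$. Propositions~\ref{prop:known}(4) and~\ref{prop:leaves} give the bounds $n$ and $O((n+K)/\log n)$.

For the lower bound, first take $r=\lfloor\min\{K,n/\log n\}\rfloor$. Then $2^r\le k$ and $(en^2)^r\le(4e)^n$. By Theorem~\ref{thm:main},
\[
g(n,k)^{1/n}\ \ge\ \frac{r+1}{4e}\ \ge\ \frac1{4e}\min\Big\{K,\frac n{\log n}\Big\}.
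\]
This suffices when $K\le n$, as then $n+K\le2n$.

Next take $r=\min\{\lfloor K/\log n\rfloor,\lfloor n/2\rfloor-1\}$. Then $n^r\le k$ and $\binom{n+r}r\le4^n$. By Corollary~\ref{cor:dense} and~\eqref{eq:multi},
\[
g(n,k)^{1/n}\ \ge\ \frac{r+1}4\ \ge\ \frac14\min\Big\{\frac K{\log n},\frac n3\Big\}.
\]
This suffices when $K\ge n$, as then $n+K\le2K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
The inequality follows from Proposition~\ref{prop:known} and Lemma~\ref{lem:bell}. The classical estimate $B_n^{1/n}\sim n/(e\ln n)$~\cite{dB58} then gives the upper bound on the maximum.

For the lower bound, let $n$ be large and apply Corollary~\ref{cor:dense} with $r=\lfloor n/\ln n\rfloor$. The memory is at most $n^r\le e^n$. Since $r=o(n)$, we have $\binom{n+r}r=2^{o(n)}$. So by~\eqref{eq:multi} the chromatic memory is at least $(n/\ln n)^n\,2^{-o(n)}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

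For Muller languages over $n$ letters, the comparison between GFG and deterministic Rabin automata, and equally between unconstrained and chromatic memory, now reads as follows.
\begin{itemize}
\item For fixed $k$, the worst-case cost of determinising $k$ states is $(1+\lfloor\log k\rfloor)^n$, up to a polynomial factor. It remains so up to a factor $2^{o(n)}$ whenever $\log k=o(n/\log n)$.
\item For all $k$, this cost is known up to a factor $2^{O(n)}$.
\item The largest ratio between the two sizes is $B_n\,2^{\pm o(n)}$.
\item For cardinality conditions, the deterministic size is known exactly.
\end{itemize}
We have not determined the polynomial factor for fixed $k$. Already for $k=2$, Corollary~\ref{cor:two} leaves the range from $2^n/n^{3/2}$ to $2^n/n^{1/2}$. The exact asymptotics of $g(n,k)^{1/n}$ when $\log k=\Omega(n/\log n)$ is also left open.

\begin{thebibliography}{99}

\bibitem{dB58}
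N.~G. de Bruijn.
\newblock \emph{Asymptotic Methods in Analysis}.
\newblock North-Holland, 1958.

\bibitem{Cas22}
A.~Casares.
\newblock On the minimisation of transition-based Rabin automata and the chromatic memory requirements of Muller conditions.
\newblock In \emph{CSL}, LIPIcs 216, 12:1--12:17, 2022.

\bibitem{CCF21}
A.~Casares, T.~Colcombet and N.~Fijalkow.
\newblock Optimal transformations of games and automata using Muller conditions.
\newblock In \emph{ICALP}, LIPIcs 198, 123:1--123:14, 2021.

\bibitem{CCFL24}
A.~Casares, T.~Colcombet, N.~Fijalkow and K.~Lehtinen.
\newblock From Muller to parity and Rabin automata: optimal transformations preserving (history) determinism.
\newblock \emph{TheoretiCS}, 3, 2024.

\bibitem{CCL22}
A.~Casares, T.~Colcombet and K.~Lehtinen.
\newblock On the size of good-for-games Rabin automata and its link with the memory in Muller games.
\newblock In \emph{ICALP}, LIPIcs 229, 117:1--117:20, 2022. arXiv:2204.11333.

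\bibitem{CO25}
A.~Casares and P.~Ohlmann.
\newblock The memory of $\omega$-regular and $\mathrm{BC}(\Sigma^0_2)$ objectives.
\newblock arXiv:2502.05840, 2025.

\bibitem{DJT20}
L.~Daviaud, M.~Jurdzi\'nski and K.~S. Thejaswini.
\newblock The Strahler number of a parity game.
\newblock arXiv:2003.08627, 2020.

\bibitem{DJW97}
S.~Dziembowski, M.~Jurdzi\'nski and I.~Walukiewicz.
\newblock How much memory is needed to win infinite games?
\newblock In \emph{LICS}, 99--110, 1997.

\bibitem{GS80}
R.~L. Graham and N.~J.~A. Sloane.
\newblock Lower bounds for constant weight codes.
\newblock \emph{IEEE Transactions on Information Theory}, 26(1):37--43, 1980.

\bibitem{GH82}
Y.~Gurevich and L.~Harrington.
\newblock Trees, automata, and games.
\newblock In \emph{STOC}, 60--65, 1982.

\bibitem{HP06}
T.~A. Henzinger and N.~Piterman.
\newblock Solving games without determinization.
\newblock In \emph{CSL}, 395--410, 2006.

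\bibitem{Kop08}
E.~Kopczy\'nski.
\newblock \emph{Half-positional Determinacy of Infinite Games}.
\newblock PhD thesis, University of Warsaw, 2008.

\bibitem{Koz22b}
A.~Kozachinskiy.
\newblock Infinite separation between general and chromatic memory.
\newblock arXiv:2208.02691, 2022.

\bibitem{Koz22a}
A.~Kozachinskiy.
\newblock State complexity of chromatic memory in infinite-duration games.
\newblock arXiv:2201.09297, 2022.

\bibitem{Lub66}
D.~Lubell.
\newblock A short proof of Sperner's lemma.
\newblock \emph{Journal of Combinatorial Theory}, 1(2):299, 1966.

\bibitem{Zie98}
W.~Zielonka.
\newblock Infinite games on finitely coloured graphs with applications to automata on infinite trees.
\newblock \emph{Theoretical Computer Science}, 200(1--2):135--183, 1998.

\end{thebibliography}
\end{document}
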